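\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathsf d}

\title{Sharp growth conditions for global existence in reaction-diffusion systems with mass transport type boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reaction-diffusion systems that couple components in a domain of $\R^n$ to components on its boundary. Under control of mass, we prove global existence when the intermediate sums of the interior reactions, boundary fluxes and surface reactions have orders $5/3$, $4/3$ and $2$, for every $n\ge3$. For $n=2$ the orders are $2$, $3/2$ and $3$. Each order is optimal in every smooth domain. We also answer a question of Sharma and Morgan. If the flux $u^pv^q$ carries mass from the boundary into the interior, then all solutions are global when $p<2$, and blow-up can occur for every $p\ge2$. In particular it can occur for $u^2v^2$.
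\end{abstract}

\section{Introduction}

A protein in a living cell may diffuse in the cytoplasm or along the membrane, and reactions at the membrane move it from one to the other. Models of such processes have the form
\begin{equation}\label{sys}
\begin{aligned}
u_t&=D\Delta u+H(u) && \text{in }\Omega\times(0,T),\\
v_t&=\tilde D\Delta_Mv+F(u,v) && \text{on }M\times(0,T),\\
D\partial_\eta u&=G(u,v) && \text{on }M\times(0,T),\\
(u,v)&=(u_0,v_0) && \text{at }t=0.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with boundary $M$ and outward unit normal $\eta$. The unknowns $u$ and $v$ have $k$ and $m$ components, and $D$, $\tilde D$ are diagonal matrices with positive diagonal entries $d_j$, $\tilde d_i$. The models usually preserve nonnegativity and control the total mass. We ask how much growth of the nonlinearities these two properties can accommodate.

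Suppose for a moment that $k=m=1$ and $H=0$. Sharma and Morgan \cite[Theorem 3.3]{SM} proved global existence when $G$ and $F+G$ have linear upper bounds and $F$ has a polynomial upper bound. They treated larger systems by pairing components. Morgan and Tang \cite{MT} replaced these hypotheses by bounds of orders $p_H,p_G,p_F$ on triangular combinations of the nonlinearities, the intermediate sums of condition (V2) below. Yang and Tang \cite{YT} enlarged the range of $p_F$ for $n\ge4$, assuming that $G$ and $F$ control mass separately. The ranges compare with ours as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $p_H$ & $p_G$ & $p_F$\\ \hline
Morgan and Tang & $<1+2/n$ & $<1+1/n$ & $\le1+4/(n+1)$\\
Yang and Tang, $n\ge4$ & $<1+2/n$ & $<1+1/n$ & $<2$\\
Theorem \ref{main}, $n=2$ & $\le2$ & $\le3/2$ & $\le3$\\
Theorem \ref{main}, $n\ge3$ & $\le5/3$ & $\le4/3$ & $\le2$
\end{tabular}
\end{center}
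Thus the three dimensional exponents, with their endpoints, are valid in all higher dimensions. Theorem \ref{sharp} shows that no entry in the last two rows can be increased. For systems with no surface components and no boundary flux, mass control and quadratic growth imply global existence \cite{FMT}; see also \cite{CGV,So}. By Theorem \ref{sharp}, the corresponding statement for \eqref{sys} is false.

In (V2) the interior components come first, so high order terms may carry mass from $\Omega$ to $M$. Sharma and Morgan \cite[Section 7]{SM} asked about the opposite direction, in which $F$ and $F+G$ have linear upper bounds. They singled out the case $G=-F=u^2v^2$; see also \cite{MS}. Theorem \ref{reverse} gives global existence in this setting, for any number of components, if the flux is subquadratic in $u$. Theorem \ref{model} shows that this restriction is sharp, and that the system with flux $u^2v^2$ has solutions which blow up.

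The existence proofs rest on estimates for the mass in small balls. These play the role that H\"older estimates for a time integral of the solution play in \cite{FMT,BDD}. We pass from one component to the next by comparing heat potentials with different diffusion coefficients, at the cost of a logarithm. Such comparisons have been used for two component combustion systems in \cite{HLV,DA}. For Theorem \ref{sharp} we follow the idea of Pierre and Schmitt \cite{PS1,PS2} of prescribing a singular solution and then fitting nonlinearities to it. Our example for $p_F$ is a surface counterpart of their superquadratic examples. The proof of blow-up for $u^2v^2$ is of a different kind and uses an accelerating barrier. One of its steps is a discrete form of the fact that $2$ is the critical Fujita exponent for a nonlinear flux on the half-line \cite{GL}.

\section{Notations, Definitions and Preliminary Estimates}

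We assume that $M$ is of class $C^{2+\theta}$ for some $\theta>0$, with $\Omega$ locally on one side of it. Then
\begin{equation}\label{geom}
|(x-y)\cdot\eta(y)|\le C|x-y|^2\qquad(x,y\in M).
\end{equation}
We fix a function $\dd$ on $\overline\Omega$, as smooth as $M$, which is positive in $\Omega$ and equals the distance to $M$ near $M$. A number is called dyadic if it belongs to $\{1,\frac12,\frac14,\dots\}$.

The nonlinearities are always locally Lipschitz and \emph{quasi-positive}. This means that, for $\zeta\in\R^k_+$ and $\nu\in\R^m_+$, we have $G_j(\zeta,\nu),H_j(\zeta)\ge0$ if $\zeta_j=0$, and $F_i(\zeta,\nu)\ge0$ if $\nu_i=0$. Initial data are always nonnegative, belong to $W^2_s$ for some $s>n$, and satisfy $D\partial_\eta u_0=G(u_0,v_0)$. By \cite[Theorem 3.2 and Corollary 6.3]{SM}, system \eqref{sys} then has a unique maximal classical solution on an interval $[0,T_{\max})$. It is nonnegative and continuous up to $t=0$, and it is unbounded if $T_{\max}<\infty$.

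\subsection{Local quantities}

Write $z=(u,v)$. If $z_i=u_j$, put $S_i=\Omega$, $n_i=n$ and $d\cR_i=H_j\,dx\,dt+G_j\,d\sigma\,dt$. If $z_i=v_j$, put $S_i=M$, $n_i=n-1$ and $d\cR_i=F_j\,d\sigma\,dt$. Fix $T<T_{\max}$. For $0<r\le1$ define the local mass, production and consumption
\[
\cM_i(r)=\sup\int_{S_i\cap B}z_i(\cdot,t),\qquad
\cP_i(r)=\sup\cR_i^+(B\times J),\qquad
\cN_i(r)=\sup\cR_i^-(B\times J).
\]
The suprema are over balls $B\subset\R^n$ of radius $r$, times $t\in[0,T]$, and intervals $J\subset[0,T]$ of length at most $r^2$. We also set $\cE_i(r)=r^{-1}\sup\int_J\int_{M\cap B}z_i$ for interior components, and $\cE_i=0$ for surface components. The symbol $\|\cdot\|$ denotes the supremum norm, taken over $0\le t\le T$.

\subsection{Preliminary estimates}

Let $\cK_i$ be the heat kernel of $S_i$ for the diffusion coefficient of $z_i$, with Neumann conditions if $S_i=\Omega$. Duhamel's formula expresses $z_i$ as the free evolution of its initial value plus the integral of $\cK_i$ against $\cR_i$. We use the standard Gaussian bounds \cite{GS,SC}: for $x,y\in\overline{S_i}$ and $0<t\le1$,
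\begin{equation}\label{gauss}
\begin{aligned}
\cK_i(x,y,t)&\le Ct^{-n_i/2}e^{-c|x-y|^2/t},\\
\cK_i(x,y,t)&\ge ct^{-n/2}e^{-C|x-y|^2/t}\quad\text{if }S_i=\Omega.
\end{aligned}
\end{equation}
The constants in the next two lemmas depend only on $\Omega$, $D$ and $\tilde D$.

\begin{lemma}\label{balance}
For $0<r\le1$ we have $\cN_i(r)+\cE_i(r)\le C(\cM_i(r)+\cP_i(r))$.
\end{lemma}

\begin{proof}
For a ball $B_r(x_0)$ put $\psi=\exp(-\sqrt{1+|x-x_0|^2/r^2})$ and $\phi=\psi(1+e^{-4\dd/r})$. Then $|\Delta\phi|,|\Delta_M\phi|\le C\psi/r^2$. Since $|\nabla\psi|\le\psi/r$, we also have $\partial_\eta\phi\ge2\psi/r$ on $M$. If $z_i$ is an interior component, testing its equation with $\phi$ on $J=[t_1,t_2]$ gives
\[
\int_{\overline\Omega\times J}\phi\,d\cR_i^-+\frac cr\int_J\int_M\psi z_i
\le\int_\Omega\phi z_i(t_1)+\frac C{r^2}\int_J\int_\Omega\psi z_i+\int_{\overline\Omega\times J}\phi\,d\cR_i^+ .
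\]
Cover $\R^n$ by balls of radius $r$ with bounded overlap. The decay of $\psi$ shows that the right side is at most $C(\cM_i(r)+\cP_i(r))$. Surface components are treated in the same way, with no boundary term.
\end{proof}

\begin{lemma}\label{duhamel}
For dyadic $r\le R$,
\[
r^{-n_i}\cM_i(r)\le C\Big(\|z_i(0)\|+R^{-n_i}\cM_i(R)+\sum_{r\le\rho\le R}\rho^{-n_i}\cP_i(\rho)\Big),
\]
where $\rho$ is dyadic. The same expression, with the sum over all dyadic $\rho\le R$, bounds $\|z_i\|$.
\end{lemma}

\begin{proof}
Apply Duhamel's formula between the times $\max\{t-R^2,0\}$ and $t$, and discard $\cR_i^-$. By \eqref{gauss} and a covering argument, the free term is at most $C(\|z_i(0)\|+R^{-n_i}\cM_i(R))$. Likewise, the sources at times $s$ with $\rho^2/4<t-s\le\rho^2$ contribute at most $C\rho^{-n_i}\cP_i(\rho)$ at each point. For $t-s\le r^2$ we have
\[
\int_{S_i\cap B_r(x_0)}\cK_i(\cdot,y,t-s)\le Ce^{-c|x_0-y|^2/r^2},
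\]
so these sources contribute at most $C\cP_i(r)$ to the mass in $B_r(x_0)$. This proves the first claim. The second follows on letting $r\to0$.
\end{proof}

\section{Statements of Main Results}

Call a square matrix \emph{admissible} if it is lower triangular with nonnegative entries and positive diagonal. The inequalities below are required for each component and for all $\zeta\in\R^k_+$, $\nu\in\R^m_+$, with some constant $K$.
\begin{itemize}
\item[(V1)] There are $a\in(0,\infty)^k$ and $b\in(0,\infty)^m$ such that
\[
a\cdot H\le K(1+|\zeta|),\qquad a\cdot G+b\cdot F\le K(1+|\zeta|+|\nu|).
\]
\item[(V2)] There are admissible matrices $A,A'$ and a matrix $B$ with nonnegative entries such that
\begin{gather*}
AH\le K(1+|\zeta|)^{p_H},\qquad AG\le K(1+|\zeta|+|\nu|)^{p_G},\\
BG+A'F\le K(1+|\zeta|+|\nu|)^{p_F}.
\end{gather*}
\item[(V3)] There is $l\ge1$ such that $F,G,H\le K(1+|\zeta|+|\nu|)^l$.
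\end{itemize}
The hypotheses of \cite[Theorem 3.3]{SM} imply (V1)--(V3) with $p_H=p_G=p_F=1$. Put
\[
n_*=\min\{n,3\},\qquad p_H^*=1+\frac2{n_*},\qquad p_G^*=1+\frac1{n_*},\qquad p_F^*=1+\frac2{n_*-1}.
\]

\begin{theorem}\label{main}
There is $\varepsilon_0>0$, depending only on $n$, $D$ and $\tilde D$, with the following property. Suppose (V1)--(V3) hold with
\[
p_H\le p_H^*+\varepsilon_0,\qquad p_G\le p_G^*+\varepsilon_0,\qquad p_F\le p_F^*+\varepsilon_0 .
\]
Then the solution of \eqref{sys} is global. If its total mass $\int_\Omega|u|+\int_M|v|$ is bounded for $t\ge0$, then the solution is bounded for $t\ge0$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $n\ge2$ and let $M$ be of class $C^\infty$. Obtain $(p_H,p_G,p_F)$ from $(p_H^*,p_G^*,p_F^*)$ by increasing any one entry by any positive amount. Then there is a system \eqref{sys} satisfying (V2), (V3) and
\[
\sum_jH_j=0,\qquad\sum_jG_j+\sum_iF_i=0,
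\]
which has a solution with smooth initial data and $T_{\max}<\infty$. When the increased entry is $p_G$, one can take $H$ bounded and $|F|+|G|\le C(1+|\zeta|)^{p_G}$.
\end{theorem}

The next condition allows surface components to precede interior ones.
\begin{itemize}
\item[(L)] There are a permutation matrix $\Pi$ and an admissible matrix $A_0$, both of size $k+m$, such that
\[
A_0\Pi\binom H0\le K(1+|\zeta|),\qquad A_0\Pi\binom GF\le K(1+|\zeta|+|\nu|).
\]
\end{itemize}
Adding the rows shows that (L) implies (V1).

\begin{theorem}\label{reverse}
Suppose (L) and (V3) hold. Suppose also that, for some admissible $A$ and some $p_H<3$ and $p_G<2$,
\[
AH\le K(1+|\zeta|)^{p_H},\qquad AG\le K(1+|\zeta|)^{p_G}(1+|\nu|)^l.
\]
Then the conclusions of Theorem \ref{main} hold.
\end{theorem}

Finally, for $d,\tilde d>0$ and $p,q\ge1$, consider the two component system
\begin{equation}\label{pq}
u_t=d\Delta u,\qquad d\partial_\eta u=u^pv^q,\qquad v_t=\tilde d\Delta_Mv-u^pv^q .
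\end{equation}

\begin{theorem}\label{model}
Let $n\ge2$, $d,\tilde d>0$ and $q\ge1$ be arbitrary.
\begin{itemize}
\item[(i)] If $p<2$, every solution of \eqref{pq} is global and bounded. The same is true for $p=2$ if $\|v_0\|$ is below a positive constant independent of $u_0$.
\item[(ii)] If $p>2$, there are smooth initial data for which $T_{\max}<\infty$.
\item[(iii)] If $p=2$, and either $n=2$ or $\Omega$ is a ball, there are smooth initial data for which $T_{\max}<\infty$.
\end{itemize}
\end{theorem}

Sections 4 and 5 contain the a priori estimates. The theorems are proved in Section 6, and Section 7 gives examples.

\section{Estimates for the Mass in Small Balls}

Let $\mathsf m$ be the supremum of the total mass over $[0,T_{\max})$.

\begin{lemma}\label{mass}
If (V1) holds and $T_{\max}<\infty$, then $\mathsf m<\infty$.
\end{lemma}

\begin{proof}
Let $\omega=e^{-\kappa\dd}$, so that $\omega=1$ and $\partial_\eta\omega=\kappa$ on $M$. The derivative of $J=\int_\Omega\omega\,a\cdot u+\int_Mb\cdot v$ contains the term $-\kappa\sum_ja_jd_j\int_Mu_j$. For large $\kappa$ this absorbs the term $K\int_M|u|$ coming from (V1). Hence $J'\le C(1+J)$.
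\end{proof}

In the rest of this section and in Section 5 we assume $\mathsf m<\infty$. Constants $C$ may depend on $\mathsf m$ and on the data, but not on $T$. We seek estimates of the form
\begin{equation}\label{morrey}
\cM_i(r)\le Cr^{n-\lambda}\qquad(0<r\le1,\ 1\le i\le k+m).
\end{equation}
We first construct a single supersolution for a whole range of diffusion coefficients. Let $d_-$ and $d_+$ be the smallest and largest of the $d_j,\tilde d_i$. Let
\[
\cL f=4\xi f_{\xi\xi}+2(n-1)f_\xi ,
\]
which is the radial Laplacian of $\R^{n-1}$ in the variable $\xi=|x|^2$.

\begin{lemma}\label{profile}
There is a smooth function $f(\xi,t)$, $\xi\ge0$, $t>0$, comparable to $t(\xi+t)^{-1-(n-n_*)/2}$, such that $f_\xi<0<f_{\xi\xi}$,
\[
(\xi+t)|f_\xi|+(\xi+t)^2f_{\xi\xi}\le Cf,\qquad\text{and}\qquad
f_t-\delta\cL f\ge c_0f/t\quad\text{for }d_-\le\delta\le d_+ .
\]
The constant $c_0>0$ depends only on $n$ and $d_\pm$.
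\end{lemma}

\begin{proof}
For the functions below, only the last inequality needs proof. If $n\le3$, take $f=t/s$ with $s=\xi+16d_+t$. Then
\[
f_t-\delta\cL f=s^{-2}\big[\xi(1-8\delta t/s)+2(n-1)\delta t\big]\ge c_0/s .
\]
If $n\ge4$, put $N=n-1$ and $\kappa_2=4Nd_+$, and take $f=\int_{\kappa_1t}^{\kappa_2t}(\xi+s)^{-N/2}ds$ with $\kappa_1>0$ small. We have $\cL(\xi+s)^{-N/2}=\partial_s[2Ns(\xi+s)^{-N/2-1}]$. With $s_j=\xi+\kappa_jt$, this gives
\[
f_t-\delta\cL f=\kappa_2s_2^{-N/2}(1-2N\delta t/s_2)-\kappa_1s_1^{-N/2}(1-2N\delta t/s_1).
\]
The first term is at least $\frac12\kappa_2s_2^{-N/2}$. The subtracted term is positive only if $s_1>2Nd_-t$, and then $s_2\le(1+2d_+/d_-)s_1$. For small $\kappa_1$ the difference is therefore at least $\frac14\kappa_2s_2^{-N/2}\ge c_0f/t$.
\end{proof}

\begin{proposition}\label{morrey1}
If (V1) holds, then \eqref{morrey} holds with $\lambda=n_*-2\epsilon$, where $\epsilon=\min\{c_0/2,1/4\}$.
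\end{proposition}

\begin{proof}
For $y\in\R^n$ let $\xi=|x-y|^2$ and $\phi_y(x,t)=f(\xi,t)$. On $M$ we have $|\nabla_M\xi|^2\le4\xi$ and $\Delta_M\xi=2(n-1)+O(\sqrt\xi)$. Hence
\begin{equation}\label{phiy}
\Delta\phi_y=\cL f+2f_\xi\le\cL f,\qquad \Delta_M\phi_y\le\cL f+Ct^{-1/2}f,\qquad|\nabla\phi_y|\le Ct^{-1/2}f .
\end{equation}
Fix $x_0\in\overline\Omega$, at distance $\rho$ from $M$, and let $\rho_0$ be a small constant depending on $M$. If $\rho>\rho_0$, put $\phi=\phi_{x_0}$. Otherwise write $x_0=y-\rho\eta(y)$ with $y\in M$, and put $x_1=y+\rho\eta(y)$ and $\phi=\phi_{x_0}+\phi_{x_1}$.

We claim that $|\partial_\eta\phi|\le C\phi$ on $M$. This is clear if $\rho>\rho_0$. Otherwise let $x\in M$, $e=x-y$ and $\xi_j=|x-x_j|^2$. By \eqref{geom}, $\xi_0$ and $\xi_1$ are comparable to $|e|^2+\rho^2$, and $|\xi_0-\xi_1|\le C\rho|e|^2$. The claim now follows from Lemma \ref{profile}, \eqref{geom} and the identity
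\[
\tfrac12\partial_\eta\phi=\big(f_\xi(\xi_0,t)+f_\xi(\xi_1,t)\big)\,e\cdot\eta(x)+\big(f_\xi(\xi_0,t)-f_\xi(\xi_1,t)\big)\,\rho\,\eta(y)\cdot\eta(x).
\]

Choose $K'$ so that the right sides in (V1) are at most $K'(1+a\cdot\zeta)$ and $K'(1+a\cdot\zeta+b\cdot\nu)$. Put $\Phi=t^{-\epsilon}e^{-\kappa\dd}\phi$. Take $\kappa$ large and then $t_1$ small, both independently of $x_0$. By the claim, \eqref{phiy} and Lemma \ref{profile}, for $0<t\le2t_1$ and $d_-\le\delta\le d_+$ we have
\begin{gather*}
\Phi_t-\delta\Delta\Phi\ge K'\Phi\quad\text{in }\Omega,\\
\Phi_t-\delta\Delta_M\Phi\ge K'\Phi,\qquad\delta\partial_\eta\Phi\ge K'\Phi\quad\text{on }M.
\end{gather*}
Moreover $\int_\Omega\Phi+\int_M\Phi\le Ct^{1/2-\epsilon}\le C$.

Let $t\le T$, $r^2\le t_1$ and $s_0=\max\{0,t-t_1\}$. For $s_0\le s\le t$ put
\[
J(s)=\int_\Omega a\cdot u(s)\,\Phi(t+r^2-s)+\int_Mb\cdot v(s)\,\Phi(t+r^2-s).
\]
Green's formula, (V1) and the inequalities for $\Phi$ give $J'\le K'(\int_\Omega\Phi+\int_M\Phi)\le C$. Also $J(s_0)\le C$. Indeed, if $s_0=0$ the data are bounded, and if $s_0>0$ then $\Phi(t_1+r^2)\le C$ and $\mathsf m<\infty$. Hence $J(t)\le C$. Since $\Phi(\cdot,r^2)\ge cr^{n_*-n-2\epsilon}$ in $B_r(x_0)$, the result follows.
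\end{proof}

\begin{proposition}\label{morrey2}
If (L) holds, then \eqref{morrey} holds for every $\lambda\in(1,2)$.
\end{proposition}

\begin{proof}
Number the components in the order given by $\Pi$. Row $i$ of (L) and Lemma \ref{balance} give, at each radius $r$,
\[
\cP_i\le C\sum_{j<i}\cN_j+C\sum_j(r^2\cM_j+r\cE_j)+Cr^{n+1}
\le C\sum_{j<i}(\cM_j+\cP_j)+Cr\sum_j(\cM_j+\cP_j)+Cr^{n+1}.
\]
Fix a dyadic $R$. Let $Y_i$ and $Y_i'$ be the suprema of $r^{\lambda-n}(\cM_i+\cP_i)(r)$ and $r^{\lambda-n}\cP_i(r)$ over dyadic $r\le R$. They are finite because the solution is bounded on $[0,T]$. Since $n-\lambda<n_i$, Lemma \ref{duhamel} gives $Y_i\le C_R+CY_i'$. Therefore
\[
Y_i\le C_R+C\sum_{j<i}Y_j+CR\sum_jY_j ,
\]
with $C$ independent of $R$. Induction on $i$ yields $\sum_iY_i\le C_R+CR\sum_iY_i$. It remains to take $R$ small.
\end{proof}

\section{Sup Norm Estimates}

Put $\Lambda=2+\|u\|+\|v\|$. We write $X\lesssim Y$ if $X\le C(1+\log\Lambda)^CY$ with $C$ independent of $T$ and of the radii involved.

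\begin{proposition}\label{sup}
Assume (V3), and assume \eqref{morrey} for some $\lambda>1$. Let $A,A'$ be admissible and let $B$ have nonnegative entries. Suppose that, along the solution on $[0,T]$,
\[
AH\le h_*,\qquad AG\le g_*,\qquad BG+A'F\le f_*
\]
for nonnegative numbers $h_*,g_*,f_*$. Then for every $0<R\le1$,
\begin{align}
\|u\|&\lesssim R^{-\lambda}+R^2h_*+Rg_*,\label{supu}\\
\|v\|&\lesssim R^{1-\lambda}+R^3h_*+R^2(g_*+f_*).\label{supv}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $R$ is dyadic. List the interior components first. Let $Y_i$ be the right side of \eqref{supu} for $i\le k$, and that of \eqref{supv} for $i>k$. Then $Y_i\ge1$, and $\rho^{n_j}Y_j\le\rho^{n_i}Y_i$ for $j<i$ and $\rho\le R$. We prove by induction on $i$ that
\[
\|z_i\|\lesssim Y_i\qquad\text{and}\qquad\cN_i(\rho)\lesssim\rho^{n_i}Y_i\quad(\rho\le R).
\]
The assumed inequalities and the induction hypothesis give
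\[
\cP_i(\rho)\le C\sum_{j<i}\cN_j(\rho)+C\rho^{n_i}Y_i\lesssim\rho^{n_i}Y_i .
\]
On the other hand, (V3) gives $\rho^{-n_i}\cP_i(\rho)\le C\rho\Lambda^l$. In the sum of Lemma \ref{duhamel}, the terms with $\rho\le\Lambda^{-l}$ therefore add up to at most $C$. There are $O(\log\Lambda)$ other terms, and $R^{-n_i}\cM_i(R)\le CY_i$ by \eqref{morrey}. Thus $\|z_i\|\lesssim Y_i$. Finally, Lemma \ref{balance} gives $\cN_i(\rho)\le C(\rho^{n_i}\|z_i\|+\cP_i(\rho))\lesssim\rho^{n_i}Y_i$.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{model}}

\subsection{Global existence}

By Lemma \ref{mass}, it suffices in each case to assume $\mathsf m<\infty$ and bound $\Lambda$ independently of $T$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda=n_*-2\epsilon$ as in Proposition \ref{morrey1}, and let $\lambda'=n_*-\epsilon$. Choose $\varepsilon_0$ so small that the hypotheses imply
\[
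p_H<1+\frac2{\lambda'},\qquad p_G<1+\frac1{\lambda'},\qquad p_F<1+\frac2{\lambda'-1}.
\]
Proposition \ref{sup} applies with $h_*=C\Lambda^{p_H}$, $g_*=C\Lambda^{p_G}$ and $f_*=C\Lambda^{p_F}$. Use $R=\Lambda^{-1/\lambda'}$ in \eqref{supu} and $R=\Lambda^{-1/(\lambda'-1)}$ in \eqref{supv}. Every resulting power of $\Lambda$ has exponent less than $1$. Hence $\Lambda\lesssim\Lambda^\vartheta$ for some $\vartheta<1$, and so $\Lambda\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reverse}]
Fix $\lambda'\in(1,2)$ with $p_H<1+2/\lambda'$ and $p_G<1+1/\lambda'$. Proposition \ref{morrey2} allows any $\lambda\in(1,\lambda')$. First apply \eqref{supv} with $A'=I$, $B=0$, $h_*=g_*=f_*=C\Lambda^l$ and $R=\Lambda^{-l}$. This gives $\|v\|\lesssim\Lambda^{l(\lambda-1)}$. We may therefore apply \eqref{supu} with
\[
h_*=C\Lambda^{p_H},\qquad g_*\lesssim\Lambda^{p_G+l^2(\lambda-1)},\qquad R=\Lambda^{-1/\lambda'}.
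\]
For $\lambda$ close to $1$ we again obtain $\Lambda\lesssim\Lambda^\vartheta$ with $\vartheta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}(i)]
Mass is conserved, so the case $p<2$ follows from Theorem \ref{reverse}. Let $p=2$. The maximum principle gives $v\le\|v_0\|$, and Lemma \ref{balance} gives $\cP_1(\rho)=\cN_2(\rho)\le C\|v_0\|\rho^{n-1}$. Also $\cP_1(\rho)\le C\rho^{n+1}\|u\|^2\|v_0\|^q$. By Lemma \ref{duhamel},
\[
\|u\|\le C(\|u_0\|+\mathsf m)+C\sum_\rho\min\big\{\|v_0\|/\rho,\ \rho\|u\|^2\|v_0\|^q\big\}.
\]
The sum is at most $C\|v_0\|^{(q+1)/2}\|u\|$, which can be absorbed if $\|v_0\|$ is small.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $x_*\in M$ and $\beta\in(0,n_*-1)$. For $0\le t<1$ put
\[
\xi=|x-x_*|^2,\qquad\tau=1-t,\qquad\rho=(\xi+\tau)^{1/2},\qquad\gamma=1-\beta/2\in(0,1).
\]
We first construct unbounded functions solving \eqref{sys} with prescribed right sides $\bar F,\bar G,\bar H$ depending on $(x,t)$.

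\emph{Step 1: the surface components.} For $\kappa\ge1$ let
\[
Z=(\xi+\tau)^\gamma-2\kappa^{1-\gamma}\tau(\xi+\kappa\tau)^{\gamma-1}.
\]
Direct differentiation and the inequalities $\rho^2\le\xi+\kappa\tau\le\kappa\rho^2$ give
\begin{gather*}
Z_t\ge-\gamma\rho^{-\beta}+2\gamma\kappa^{1-\gamma}(\xi+\kappa\tau)^{\gamma-1}\ge\gamma\rho^{-\beta},\\
\cL Z\ge\big(2\gamma(n-1-\beta)-C\kappa^{-\gamma}\big)\rho^{-\beta},
\end{gather*}
with $C$ independent of $\kappa$. Fix $\kappa$ so that the last coefficient is positive. By \eqref{geom}, $\Delta_MZ-\cL Z=O(\rho^{2-\beta})=O(1)$. For large $C_0$ and small $\varsigma\ge0$, the functions
\[
V=\Delta_MZ+C_0-\frac{2\varsigma}\beta\rho^{-\beta},\qquad W=Z_t
\]
are therefore both comparable to $\rho^{-\beta}$ on $M\times[0,1)$. They satisfy $V_t-\Delta_MW=-\varsigma\rho^{-\beta-2}$. Set $\tilde d_1=\frac12\inf W/V$, $\tilde d_2=2\sup W/V$ and
\[
v_1=\frac{\tilde d_2V-W}{\tilde d_2-\tilde d_1},\qquad v_2=\frac{W-\tilde d_1V}{\tilde d_2-\tilde d_1},\qquad\bar F_i=\partial_tv_i-\tilde d_i\Delta_Mv_i .
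\]
Then $v_i\ge c\rho^{-\beta}$, $|\bar F_i|\le C\rho^{-\beta-2}$ and $\bar F_1+\bar F_2=-\varsigma\rho^{-\beta-2}$.

\emph{Step 2: the interior components.} All interior diffusion coefficients will equal $1$. For $\varsigma>0$ let $U$ solve $U_t=\Delta U$ and $\partial_\eta U=\varsigma\rho^{-\beta-2}$, with smooth, positive, compatible initial data. Then $U\ge c\rho^{-\beta-1}$ on $\overline\Omega\times[0,1)$. For $\rho\ge\frac12$ this follows from $U\ge\min U(\cdot,0)$. For $\rho<\frac12$ it follows from \eqref{gauss}, on retaining only the flux through $(M\cap B_\rho(x_*))\times[t-2\rho^2,t-\rho^2]$. We now distinguish three cases.

For $p_F$, take $\varsigma=0$ and use only $v_1,v_2$.

For $p_G$, take $\varsigma>0$ and add $u_1=U$. Here $\bar H_1=0$ and $\bar G_1=\varsigma\rho^{-\beta-2}$.

For $p_H$, take $\varsigma>0$ and add
\[
u_1=\varsigma'(\rho^{-\beta-1}+\dd\,\rho^{-\beta-2}),\qquad u_2=U-u_1 .
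\]
Since $\dd\le C\rho$, both are at least $c\rho^{-\beta-1}$ if $\varsigma'>0$ is small. Let $\bar H_j=\partial_tu_j-\Delta u_j$ and $\bar G_j=\partial_\eta u_j$. Then $\bar H_1=-\bar H_2=O(\rho^{-\beta-3})$ and $\bar G_1+\bar G_2=\varsigma\rho^{-\beta-2}$. By \eqref{geom}, $\bar G_1=-\varsigma'\rho^{-\beta-2}+O(\rho^{-\beta-1})$. Consequently
\[
\bar G_1\le C\rho^{-\beta-1},\qquad(1+\varsigma/\varsigma')\bar G_1+\bar G_2\le C\rho^{-\beta-1}.
\]

\emph{Step 3: autonomous nonlinearities.} Each component constructed so far satisfies $z_i\ge c\rho^{-\beta_i}$, where $\beta_i=\beta$ on the surface and $\beta_i=\beta+1$ in the interior. All right sides extend smoothly to $t=1$, except at $x_*$.

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Regard the $z_i$ as independent variables. Multiply $\bar F$ and $\bar G$ by $\prod_i\chi(z_i\rho^{\beta_i}/c)$, and multiply $\bar H$ by the corresponding product over the interior components. These factors equal $1$ along the solution. The new right sides are quasi-positive and conserve mass. They are locally Lipschitz in $(z,x,t)$ up to $t=1$, because for bounded $z$ they vanish near $(x_*,1)$.

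Wherever a cutoff factor is nonzero we have $\rho^{-\beta_i}\le2z_i/c$. Thus (V3) holds, and (V2) holds with $(p_H,p_G,p_F)$ equal to
\begin{equation}\label{triples}
\Big(1,1,1+\frac2\beta\Big),\qquad\Big(1,1+\frac1{\beta+1},1+\frac1{\beta+1}\Big),\qquad\Big(1+\frac2{\beta+1},1,1+\frac1{\beta+1}\Big)
\end{equation}
in the three cases. In the second case $|F|+|G|\le C\zeta_1^{1+1/(\beta+1)}$. Extend the right sides to all $(x,t)\in\R^{n+1}$ using a cutoff and a Lipschitz retraction of a neighborhood onto $M\times[0,1]$ or $\overline\Omega\times[0,1]$. This preserves all the properties just listed.

To remove the dependence on $(x,t)$, add the interior components $y_0^\pm=C_1\pm t$ and $y_j^\pm=C_1\pm x_j$ for $1\le j\le n$, with $C_1$ so large that they exceed $1$. Their right sides are $0$, $\pm1$ or $\pm\eta_j(x)$. Extend these in the same way and multiply them by $\chi(y_j^+)\chi(y_j^-)$. They are then bounded and quasi-positive, and they cancel in pairs. Finally replace $t$ by $y_0^+-C_1$ and $x_j$ by $y_j^+-C_1$ in all right sides.

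We obtain a system \eqref{sys} with a solution that blows up at $t=1$. Taking $\beta$ close to $n_*-1$ in \eqref{triples} completes the proof.
\end{proof}

\subsection{Blow-up for a superquadratic flux}

\begin{proof}[Proof of Theorem \ref{model}(ii)]
Take $v_0=1$ and $0\le u_0\in C_c^\infty(\Omega)$. The constants below do not depend on $u_0$. Suppose that $T<T_{\max}$ is small and $v\ge\frac12$ on $M\times[0,T]$. Let $\Sigma\subset M$ be a geodesic ball of radius $r\le\sqrt T$, and let $\bar u(t)$ be the mean of $u$ over $\Sigma$. By \eqref{gauss}, $\int_\Sigma\cK_1(\cdot,y,s)\,d\sigma\ge c/r$ for $y\in\Sigma$ and $s\le r^2$.

Put $t_0=T-r^2/2$. Suppose that the initial data and the flux before $t_0$ contribute at least $\alpha$ to $u$ on $\Sigma\times[t_0,T]$. Duhamel's formula and Jensen's inequality give
\[
\bar u(t)\ge\alpha+\frac cr\int_{t_0}^t\bar u^p\,ds\qquad(t_0\le t\le T).
\]
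Since $\bar u$ stays finite, comparison with the corresponding ordinary differential equation yields
\begin{equation}\label{alpha}
\alpha\le Cr^{-1/(p-1)}.
\end{equation}
By \eqref{gauss} and \eqref{alpha}, the total flux through $\Sigma$ at times in $[T-4r^2,T-r^2]$ is at most $Cr^{n-1/(p-1)}$. Duhamel's formula for $v$ now gives
\[
1-v(\cdot,T)\le C\sum_{r\le\sqrt T,\ r\text{ dyadic}}r^{1-1/(p-1)}\le CT^{(p-2)/(2p-2)}.
\]
Fix a small $T_0$ for which the right side is less than $\frac12$. If $T_{\max}>T_0$, continuity shows that $v>\frac12$ up to time $T_0$. Then \eqref{alpha} with $r^2=T=T_0$, together with \eqref{gauss}, bounds $\int_\Omega u_0$ by a constant. Hence $T_{\max}\le T_0$ whenever $\int_\Omega u_0$ is large.
\end{proof}

\subsection{Blow-up for a quadratic flux}

This subsection proves Theorem \ref{model}(iii). The last sum above diverges when $p=2$, so we argue differently. A bounded solution stays behind a suitable barrier whose speed tends to infinity. We show that a large flux must occur close behind the barrier, and then that such a flux overtakes it.

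\medskip\noindent\textbf{Reduction to one space variable.}
For $p=2$, system \eqref{pq} is invariant under the dilations $(u,v)\mapsto(\kappa u,v)(\kappa\,\cdot,\kappa^2t)$. If $\Omega$ is a ball, we take it to be the unit ball and let $x\in[-\frac\pi2,\frac\pi2]$ be the latitude on $M$. The data, and hence the solution, will be invariant under the orthogonal maps fixing the axis. If $n=2$, we dilate so that one component of $M$ has length $2\pi$, and let $x+\frac\pi2$ be the distance along it from a fixed point. On any other components we take $v_0=0$. They carry no flux and will be ignored.

Let $\ell$ be a large perfect square, and put
\[
\mu=\ell^{20},\qquad T_0=\mu^{-2},\qquad r_0=6T_0 .
\]
From now on constants are independent of $\ell$, and $o(1)$ denotes a quantity tending to $0$ as $\ell\to\infty$, uniformly in all other variables. Take $v_0=\mu^{1/(q+1)}$ and replace $(u,v)$ by $(v_0^qu,v/v_0)$. Then $0\le v\le1$, the flux is $g=u^2v^q$, and $w=\mu(1-v)$ solves
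\[
w_t-\tilde d\Delta_Mw=g,\qquad w(\cdot,0)=0 .
\]

Extend $x$ to a Lipschitz function on $\overline\Omega$ that is constant along normals near $M\cap\{x=0\}$. Choose $u_0\in C_c^\infty(\Omega)$, supported in $\{x<0\}$, with $0\le u_0\le\mu/r_0$. We require $u_0=\mu/r_0$ at all points $P-\rho\eta(P)$ with $P\in M$, $-2r_0\le x(P)\le-r_0$ and $r_0\le\rho\le2r_0$. These data are compatible. \emph{We suppose that $T_{\max}>T_0$ and derive a contradiction for large $\ell$.}

Let $h$ be the free Neumann evolution of $u_0$. We write $u(x,t)$, $w(x,t)$ and $h(x,t)$ for the maxima of these functions over the level set of $x$ in $M$. On the ball they are constant on level sets, and in the plane a level set has at most two points. By \eqref{gauss}, $h\le C\mu r_0^{-1}e^{-cx^2/t}$ for $x\ge0$. This and the lower bound in \eqref{gauss} give
\begin{equation}\label{free}
xh(x,t)=o(1)\ \text{ if }x\ge\ell r_0+t/r_0,\qquad h\ge c\mu/r_0\ \text{ on }[0,r_0]\times[r_0^2,2r_0^2].
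\end{equation}

Let $\Gamma$ be the image in the $(x,t)$ plane of the measure $g\,d\sigma\,dt$ on $M\times[0,T_0]$. The \emph{contribution} of a set $E$ of sources $(y,s)$, $s<t$, to $u(x,t)$ or $w(x,t)$ is the corresponding part of the Duhamel integral, maximized over the level set. Put $\alpha=1$ for $u$ and $\alpha=\frac12$ for $w$. We use four properties.
\begin{itemize}
\item[(P1)] Suppose that $|x|\le1$, or that $x\ge-1$ and $y\le1$ on $E$. Then $E$ contributes at most
\[
C\int_E(t-s)^{-\alpha}e^{-c(x-y)^2/(t-s)}\,d\Gamma .
\]
For $|x|\le1$ we also have $u(x,t)\ge c\int_{|y|\le1,\,s<t}(t-s)^{-1}e^{-C(x-y)^2/(t-s)}\,d\Gamma$.
\item[(P2)] If $u(y,s)\le b(s)$ on $E$, then $E$ contributes at most $C\int(t-s)^{1/2-\alpha}b(s)^2ds$, the integral being over the times that occur in $E$.
\item[(P3)] For $\rho\le1$ we have $\Gamma([y,y+\rho]\times[s,s+\rho^2])\le C\mu\rho$. The density of $\Gamma$ is at most $Cu^2$, and it is at least $cu^2$ where $|x|\le1$ and $w\le\mu/2$.
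\item[(P4)] In the situation of (P1), suppose that $\rho\le\min\{1,D\}$ and $|x-y|\ge\max\{D,(t-s)/\rho\}$ on $E$. Then $E$ contributes at most $C\mu\rho^{1-2\alpha}e^{-cD/\rho}$.
\end{itemize}
In this subsection $D$ denotes a distance. Properties (P1) and (P2) follow from \eqref{gauss}. For (P1) on the sphere, one averages the Gaussian over a parallel. The average is symmetric in $x$ and $y$, and it gains the factor $(t-s)^{(n-2)/2}$ if either latitude lies in $[-1,1]$. In the remaining case $|x-y|\ge2$, and the exponential absorbs this factor.

For the first part of (P3), apply Lemma \ref{balance} to $v$, and cover the zone by $C\rho^{2-n}$ balls of radius $\rho$. The second part is immediate. In (P4) the kernel is at most $C\rho^{-2\alpha}e^{-c|x-y|/\rho}$. The part of $E$ with $j\rho\le|x-y|<(j+1)\rho$ is covered by $2(j+1)$ rectangles as in (P3), and we sum over $j\ge\lfloor D/\rho\rfloor$.

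\medskip\noindent\textbf{Step 1: the barrier.}
For $0<\tau\le T_0$ and $t\le\tau$ define
\[
X(t)=10\ell r_0+\tfrac12\big(1-(1-t/\tau)^{1/3}\big),\qquad r(t)=1/X'(t)=6\tau^{1/3}(\tau-t)^{2/3}.
\]
For $0\le t<\tau$ we have
\begin{equation}\label{Xfacts}
r(t)\le r_0,\qquad r(t)^2\le36T_0(\tau-t),\qquad X(t)\ge10\ell r_0+t/r_0 .
\end{equation}
Let $\Theta(\tau)$ be the maximum of $(x-X(t))u(x,t)$ over all $x$ and $0\le t\le\tau$. Since $u$ is continuous up to time $T_0$ and $u_0=0$ on $M$, the function $\Theta$ is continuous and $\Theta(0+)=0$. We can therefore fix $\tau$ so that one of the following holds:
\[
\text{Case I: }\Theta(\tau)=1;\qquad\qquad\text{Case II: }\tau=T_0\text{ and }\Theta(\tau)<1 .
\]
In both cases
\begin{equation}\label{barrier}
u(x,t)\le\frac1{x-X(t)}\qquad\text{for }x>X(t),\ 0\le t\le\tau .
\end{equation}

\begin{lemma}\label{old}
Let $0\le t_1<\tau$, $r=r(t_1)$ and $D=x-X(t_1)\ge\ell r/2$. If $t_1\le t\le\min\{\tau,\,t_1+4\sqrt\ell\,rD\}$, then the sources with $s\le t_1$ contribute $o(1)/D$ to $u(x,t)$ and $o(1)$ to $w(x,t)$.
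\end{lemma}

\begin{proof}
We must bound the contribution by $o(1)D^{1-2\alpha}$. Put $\theta=t_1-s$ and $D(s)=x-X(s)$. Call $s$ recent if $\theta\le\tau-t_1$, and remote otherwise. The formula for $X$ gives
\[
D(s)\ge D+\frac\theta{2r}\quad\text{for recent }s,\qquad D(s)\ge D+c(\theta/\tau)^{1/3}\quad\text{for remote }s.
\]
First consider the sources with $y\ge X(s)+D(s)/8$. There $u\le8/D(s)$ by \eqref{barrier}. By (P2) they contribute at most
\[
C\int_0^\infty\frac{\theta^{1/2-\alpha}\,d\theta}{(D+\theta/(2r))^2}+CD^{1-2\alpha}\int_0^\tau\theta^{1/2-\alpha}\Big(\frac\theta\tau\Big)^{2\alpha/3-1}d\theta .
\]
This is at most $CD^{1-2\alpha}\big((r/D)^{3/2-\alpha}+\tau^{3/2-\alpha}\big)=o(1)D^{1-2\alpha}$.

The other sources satisfy $y\le1$ and $x-y\ge\frac78D(s)$. For the recent ones, $t-s\le2rD(s)+4\sqrt\ell\,rD\le\rho(x-y)$ with $\rho=C\sqrt\ell\,r$. Since $D/\rho\ge c\sqrt\ell$, property (P4) bounds their contribution by $C\mu\rho^{1-2\alpha}e^{-cD/\rho}=o(1)D^{1-2\alpha}$. For the remote ones, $t-s\le2\theta$, so $(x-y)^2/(t-s)\ge c(t-s)^{-1/3}$. The kernel in (P1) is then at most $C(t-s)\le CT_0$. Since $\Gamma$ has total mass at most $C\mu$, they contribute at most $C\mu T_0=o(1)$. This suffices because $D\le\pi/2$.
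\end{proof}

Lemma \ref{old} with $t_1=t$, together with \eqref{free} and \eqref{Xfacts}, shows that $(x-X(t))u(x,t)\le\frac12$ whenever $t<\tau$ and $x-X(t)\ge\ell r(t)$. Since $r(t)\to0$ as $t\to\tau$, continuity gives the same inequality at $t=\tau$ for all $x$. In Case I the maximum defining $\Theta(\tau)$ is therefore attained at a point $(x_0,t_0)$ with
\[
t_0<\tau,\qquad0<x_0-X(t_0)<\ell r(t_0).
\]
In Case II we put $t_0=0$.

Now rescale with $r=r(t_0)$. The new variables are $(x-X(t_0))/r$ and $(t-t_0)/r^2$, and we replace $u,h,w,\Gamma$ by $ru,rh,w,\Gamma/r$. Properties (P1)--(P4) and \eqref{barrier} keep their form. The restrictions on $x$ and $\rho$ in them are satisfied when $|x|,\rho\le4\ell^3$. By \eqref{Xfacts}, the times $|t|\le4\ell^3$ precede the end of the barrier, and $0\le X''\le CT_0$ at those times. Hence
\[
|X(t)-t|\le1,\qquad\tfrac12\le X'(t)\le2\qquad(|t|\le4\ell^3).
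\]
For $|x|,|t|,|t_1|\le4\ell^3$, Lemma \ref{old} now applies whenever
\begin{equation}\label{oldrange}
D=x-X(t_1)\ge\ell,\qquad t_1\le t\le t_1+2\sqrt\ell\,D .
\end{equation}
It is trivial if $t_1$ precedes the initial time, which in the new variables is at most $0$. In Case I we have $0<x_0<\ell$ and $u(x_0,0)>1/\ell$. Write $I_j=[-j\ell,j\ell]$.

\medskip\noindent\textbf{Step 2: contact with the barrier leaves a trail.}
We show that in Case I there is a constant $\epsilon>0$ such that
\begin{equation}\label{trail}
\Gamma(I_4\times[-7\ell,0])\ge\epsilon\ell .
\end{equation}
Suppose not, and define a measure on $\R$ by $\Gamma_0(E)=\Gamma((E\cap I_4)\times[-7\ell,0])$. By the weak type $(1,1)$ inequality for the maximal function, there are $x_-\in[-3\ell,-2\ell]$ and $x_+\in[2\ell,3\ell]$ such that
\[
\Gamma_0([x_\pm-\rho,x_\pm+\rho])\le C\epsilon\rho\qquad\text{for all }\rho>0 .
\]
For $x\in[x_-,x_+]$ let $e(x)=\min\{x-x_-,x_+-x\}\le3\ell$. Then $\Gamma_0([x-\rho,x+\rho])\le C\epsilon\rho$ for $\rho\ge e(x)$. Let $t'$ be the later of $-7\ell$ and the initial time, and put
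\[
S(t)=\max\{e(x)u(x,s):\ x_-\le x\le x_+,\ t'\le s\le t\}\qquad(t'\le t\le0).
\]
We estimate $u(x,t)$ for $x_-<x<x_+$ and $t'\le t\le0$, writing $e=e(x)$.
\begin{itemize}
\item The free term is $o(1)/\ell$, by \eqref{free} and \eqref{Xfacts}.
\item The sources before time $-7\ell$ contribute $o(1)/\ell$, by Lemma \ref{old}.
\item The later sources outside $I_4$ contribute $o(1)/\ell$, by (P4) with $\rho=7$ and $D=\ell$.
\item For the later sources in $I_4$ with $|x-y|\ge e/2$ or $t-s\ge e^2$, the kernel is at most $C(e+|x-y|)^{-2}$. They contribute at most $C\epsilon/e$.
\item At the remaining sources $u\le2S(t)/e$. By (P2) they contribute at most $CS(t)^2/e$.
\end{itemize}
Thus $S(t')=o(1)$ and $S\le o(1)+C\epsilon+CS^2$. If $\epsilon$ is small and $\ell$ is large, continuity of $S$ gives $S(0)\le\frac12$. But $e(x_0)\ge\ell$ and $u(x_0,0)>1/\ell$. This contradiction proves \eqref{trail}.

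\medskip\noindent\textbf{Step 3: a large flux occurs near the barrier.}
A \emph{cell} is a square $Q_{i,j}=[i,i+1]\times[j,j+1]$ with $i,j\in\mathbb Z$. Call a cell $Q$ \emph{hot} if $\Gamma(Q)\ge\ell^{10}$, and \emph{cold} otherwise. Let $Q$ be a cell in $\{|x|,|t|\le4\ell^3\}$ lying after the initial time. By (P1), all the cold cells of one row $j$ together contribute at most $C\ell^{10}$ to $\iint_Qw$. If $\iint_Qw\le\mu/4$, then $w\le\mu/2$ on at least half of $Q$. So (P3) gives
\begin{equation}\label{fuel}
\iint_Qw\le\mu/4\quad\Longrightarrow\quad\Gamma(Q)\ge c\big(\inf_Qu\big)^2 .
\end{equation}
We claim that \emph{there is a hot cell in $I_{11}\times[-7\ell,\ell^{3/2}]$.} Suppose that there is none.

In Case II let $Q=Q_{-10\ell,1}$, on which $u\ge c\mu$ by \eqref{free}. The sources in $I_{11}$ contribute at most $C\ell^{10}$ to $\iint_Qw$, and the others contribute $o(1)$ by (P4). Hence $\Gamma(Q)\ge c\mu^2$ by \eqref{fuel}, and $Q$ is hot, a contradiction.

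In Case I let $Q$ be any cell in $I_4\times[0,\ell^{3/2}]$. The sources before time $-7\ell$ contribute $o(1)$ to $\iint_Qw$, since \eqref{oldrange} holds. So do the later sources outside $I_5$, by (P4) with $\rho=2\sqrt\ell$ and $D=\ell$. The rest lie in cold cells and contribute at most $C\ell^{12}$. Thus \eqref{fuel} applies to $Q$.

Put $Y(t)=\ell^{-1}\Gamma(I_4\times[-7\ell,t])$, and let $\ell\le t\le\frac12\ell^{3/2}$. Consider a row of $8\ell$ cells in $I_4\times[\frac32t,2t]$. A source counted in $Y(t)$ precedes this row by a time between $t/2$ and $9t$. It lies within horizontal distance $2\sqrt t$ of at least $c\sqrt t$ of its cells. By (P1), $\sum_Q\inf_Qu\ge ct^{-1/2}\ell Y(t)$, the sum being over the row. By \eqref{fuel} and the Cauchy--Schwarz inequality, the row has $\Gamma$-measure at least $c\ell Y(t)^2/t$. There are at least $t/4$ such rows, so
\[
Y(2t)\ge Y(t)+c_1Y(t)^2 .
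\]
By \eqref{trail}, $Y(\ell)\ge\epsilon$. After a number of doublings independent of $\ell$ we reach $c_1Y\ge2$, and each further doubling at least squares $c_1Y$. Hence $c_1Y(\ell^{3/2})\ge2^{c\sqrt\ell}$. But (P3) gives $Y(\ell^{3/2})\le C\mu\ell^{3/2}$. This is a contradiction for large $\ell$, and the claim follows.

\medskip\noindent\textbf{Step 4: the large flux overtakes the barrier.}
By \eqref{barrier} and (P3), a hot cell $Q_{i,j}$ with $|j|\le\ell^3$ has $i\le j+2$. Among these finitely many cells, choose one that maximizes $i-j-|j|/2$. By Step 3 the maximum is at least $-2\ell^{3/2}$, so $|i|,|j|\le C\ell^{3/2}$. Every hot cell $Q_{i',j'}$ with $|j'|\le\ell^3$ satisfies
\begin{equation}\label{extremal}
i'-i\le j'-j+\tfrac12|j'-j| .
\end{equation}
Let $Q=Q_{i+L,j+2}$, where the integer $L\ge7$ will be chosen independently of $\ell$. By \eqref{extremal}, $Q$ is cold. It lies after the initial time, because $\Gamma(Q_{i,j})>0$.

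We estimate $\iint_Qw$. The sources before time $-\ell^3$ contribute $o(1)$, since \eqref{oldrange} holds. The later cold cells contribute at most $C\ell^{13}$. For a hot cell with $-\ell^3\le j'\le j+2$, inequality \eqref{extremal} gives $i'-i\le2+(j'-j)/2$. Hence
\[
x-y\ge L-5+\tfrac12(t-s)\qquad\text{for }(x,t)\in Q,\ (y,s)\in Q_{i',j'} .
\]
By (P4) with $\rho=2$, these hot cells contribute at most $C\mu e^{-cL}$. Fix $L$ so that this is at most $\mu/8$. Then \eqref{fuel} applies to $Q$ for large $\ell$.

Since $Q_{i,j}$ is hot, (P1) gives $u\ge c_L\ell^{10}$ on $Q$. By \eqref{fuel}, $\Gamma(Q)\ge c\,c_L^2\ell^{20}\ge\ell^{10}$ for large $\ell$. So $Q$ is hot, a contradiction. Therefore $T_{\max}\le T_0$, and Theorem \ref{model}(iii) is proved. \qed

\section{Examples and Open Questions}

In both examples $H=0$, and the dimension and diffusion coefficients are arbitrary.

\medskip\noindent\textbf{Example 1.}
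Suppose that a ligand binds to a receptor, $U+V_1\rightleftharpoons V_2$, and that the surface reaction $V_1+V_2\rightleftharpoons V_3+V_4$ follows. With unit rate constants and $\omega=v_1v_2-v_3v_4$, we have
\[
G=v_2-uv_1,\qquad F=(G-\omega,\,-G-\omega,\,\omega,\,\omega).
\]
Mass is conserved with weights $a=1$ and $b=(1,2,\frac32,\frac32)$. Condition (V2) holds with $p_G=1$ and $p_F=2$, and with no smaller $p_F$. For $n\ge4$ this lies outside the first two rows of the table in Section 1. By Theorem \ref{main}, all solutions are global and bounded.

\medskip\noindent\textbf{Example 2.}
Dissociative adsorption, $U\rightleftharpoons V_1+V_2$, gives
\[
G=v_1v_2-u,\qquad F_1=F_2=u-v_1v_2 .
\]
Here (V2) fails for every $p_G<2$. However, (L) holds for the order $(v_1,v_2,u)$, and $G\le(1+|v|)^2$. Since $2\int_\Omega u+\int_M(v_1+v_2)$ is conserved, Theorem \ref{reverse} shows that all solutions are global and bounded.

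\medskip
Two questions remain. First, Step 2 in the proof of Theorem \ref{model}(iii) needs the flux to depend on one space variable. We do not know whether blow-up for $p=2$ occurs in every smooth domain when $n\ge3$. Second, the nonlinearities in Theorem \ref{sharp} are not polynomials. We do not know whether a mass conserving system \eqref{sys} with mass action kinetics of degree two can blow up.

\end{document}
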